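# A short proof of universal optimality for $T$-avoiding spherical codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyvalenkov, Cherkashin and Dragnev proved that six codes from the Leech and Barnes–Wall lattices, and certain two- and three-distance sets, minimize every absolutely monotone energy among codes whose inner products avoid a given set $T$. For the lattice codes, their proof checks 29 Gegenbauer expansions in 19 cases. We treat these cases together by lifting each competing code to a parallel of a larger sphere, where the polynomials that matter are themselves Gegenbauer polynomials. Four of the six codes then need no expansion. The other two need one each, of degrees five and four, and the whole proof can be checked by hand.

## 1. The theorem

A *code* is a finite set $C\subset S^{n-1}$. Write
$$I(C)=\{x\cdot y:\ x,y\in C,\ x\ne y\},\qquad E_h(C)=\sum_{x,y\in C,\ x\ne y}h(x\cdot y).$$
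The code is *$T$-avoiding* if $I(C)\cap T=\varnothing$. It is a *$\tau$-design* if every polynomial of degree at most $\tau$ has the same mean on $C$ as on the sphere. Its *distance distribution* at $x\in C$ consists of the numbers $m_\alpha(x)=\#\{y\in C: x\cdot y=\alpha\}$ for $\alpha\in I(C)$. A *gap* of $C$ is an open interval between consecutive elements of $I(C)$.

The table lists the six lattice codes of [1, §4]. Each inner product $t$ is recorded in an affine coordinate $z$ that makes it an integer.

| $N$ | $n$ | $\tau$ | $z$ | values of $z$ | distance distribution |
|---|---|---|---|---|---|
| 93150 | 23 | 7 | $4t$ | $-4,-2,-1,0,1,2$ | 1, 2464, 22528, 43164, 22528, 2464 |
| 4320 | 16 | 7 | $4t$ | $-4,-2,-1,0,1,2$ | 1, 280, 1024, 1710, 1024, 280 |
| 48600 | 23 | 5 | $(1+23t)/6$ | $-2,-1,0,1,2$ | 506, 8855, 23046, 14421, 1771 |
| 2816 | 22 | 5 | $3t$ | $-3,-1,0,1$ | 1, 567, 1680, 567 |
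| 47104 | 23 | 7 | $(1+15t)/4$ | $-2,-1,0,1,2$ | 275, 7128, 22275, 15400, 2025 |
| 11178 | 23 | 5 | $(2+10t)/3$ | $-1,0,1,2$ | 352, 4125, 5600, 1100 |

The four codes with $n=23$ are hyperplane sections of the minimal vectors of the Leech lattice, and $z$ is the inner product in that lattice. The 4320 points are the minimal vectors of the Barnes–Wall lattice. The 2816 points form an equator of the tight 7-design with 4600 points.

**Theorem** (Boyvalenkov–Cherkashin–Dragnev [1]). *Let $B\subset S^{n-1}$ be a $\tau$-design with $N$ points. Suppose that one of the following holds.*

**(a)** *$N,n,\tau$ and $I(B)$ are as in a row of the table. In the last three rows, $T$ is any one gap of $B$. In the first three rows, $T$ is given in the coordinate $z$ by one of*
$$(-2,-1)\cup(0,1),\qquad (-2,-1)\cup(1,2),\qquad (-1,0)\cup(1,2).$$

**(b)** *$\tau=3$, $I(B)\subseteq\{\alpha,\beta,\gamma\}$, and $T$ is $(\alpha,\beta)$ or $(\beta,\gamma)$, where*
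$$-1\le\alpha\le\beta\le\gamma<1,\qquad \alpha+\beta+\gamma\le0,\qquad \alpha\beta+\beta\gamma+\gamma\alpha\ge-\tfrac3{n+2}.$$

**(c)** *$\tau=2$, $I(B)=\{\alpha,\beta\}$ with $\alpha<\beta$ and $\alpha+\beta\le0$, and $T=[-1,\alpha)$.*

*Let $h$ be continuous on $[-1,1)$, with $h',\dots,h^{(\tau+1)}\ge0$ on $(-1,1)$. Then every $T$-avoiding code $C\subset S^{n-1}$ with $N$ points satisfies*
$$E_h(C)\ge E_h(B).$$
*If $h^{(\tau+1)}>0$ on $(-1,1)$, equality holds exactly when $C$ is a $\tau$-design with $I(C)=I(B)$. In that case all points of $B$ and $C$ have the same distance distribution.*

In particular, $B$ is optimal for every absolutely monotone $h$. The minimum energy is $N\sum_\alpha m_\alpha h(\alpha)$. The last column of the table serves only to make this value explicit.

Part (c) covers the spectral embeddings of strongly regular graphs considered in [1]. Part (b) covers two further codes:

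- The dual Golay code has $n=23$, $N=2048$ and inner products $-\frac9{23},-\frac1{23},\frac7{23}$. Their sum is negative, and the last condition reads $-\frac{61}{529}\ge-\frac3{25}$.
- The 4-design with $n=22$, $N=2025$ has inner products $-\frac{16}{44},-\frac1{44},\frac{14}{44}$. Their sum is negative, and the last condition reads $-\frac{222}{1936}\ge-\frac18$.

Thus the statement contains all ten theorems of [1, §7], including their equality cases and the larger class of potentials in [1, Remark 7.2].

### Previous proofs and what is new

The proof in [1] uses the linear programming method of Delsarte–Goethals–Seidel [7] and Yudin [9], with Hermite interpolation as in Cohn–Kumar [5] and Cohn–Woo [6]. This reduces the theorem to the positive definiteness of certain partial products, which is the main difficulty. For (a), it is settled in [1] separately for each of the 19 pairs $(B,T)$, by expanding 29 polynomials of degree up to seven.

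The same method has been used in dimensions 48 [4] and 32 [3]. Recently Boyvalenkov, Cherkashin, Dragnev and Grabner [2] developed a Levenshtein-type framework for a single forbidden interval and recovered three examples from [1]. Their bounds are conditional on node-location and Krein-type positivity hypotheses. I know of no proof of the full theorem other than the one in [1].

We keep the standard reduction and prove it in §2. **The new part is the positivity proof in §3.** It uses the following observations.

1. For every $B$ and $T$ in (a), each partial product is one of five polynomials, up to positive definite linear factors.
2. The cubic and quintic with roots $z=0,\pm1$ and $z=0,\pm1,\pm2$ are Gegenbauer polynomials of higher dimension, restricted to a parallel. This settles four codes.
3. For each of the other two codes, one expansion and the three-term recurrence settle all gaps at once.

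Parts (b) and (c) already have short proofs in [1], and ours are essentially the same. Section 4 derives the cardinality results of [1].

## 2. The standard reduction

Let $\mathcal P_n$ be the set of real polynomials $f$ for which the kernel $f(x\cdot y)$ is positive semidefinite on $S^{n-1}$. It contains $1$ and $t$. It is closed under nonnegative linear combinations and, by the Schur product theorem, under products.

By Schoenberg [8], $\mathcal P_n$ contains the monic Gegenbauer polynomials $Q_k=Q_k^{(n)}$. They are given by $Q_0=1$, $Q_1=t$ and
$$tQ_k=Q_{k+1}+b_kQ_{k-1},\qquad b_1=\frac1n,\quad b_k=\frac{k(k+n-3)}{(2k+n-4)(2k+n-2)}\quad(k\ge2).\tag{1}$$
In particular,
$$Q_2=t^2-\tfrac1n,\qquad Q_3=t^3-\tfrac3{n+2}t,$$
$$Q_4=t^4-\tfrac6{n+4}t^2+\tfrac3{(n+2)(n+4)},\qquad Q_5=t^5-\tfrac{10}{n+6}t^3+\tfrac{15}{(n+4)(n+6)}t.$$

Let $\sigma$ be the uniform probability measure on the sphere. The mean $\bar f=\int f(x\cdot y)\,d\sigma(y)$ does not depend on the unit vector $x$. Put
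$$D_f(C)=\sum_{x,y\in C}f(x\cdot y)-|C|^2\bar f=\iint f(x\cdot y)\,d\nu(x)\,d\nu(y),\qquad \nu=\sum_{x\in C}\delta_x-|C|\sigma.$$
Adding a constant to $f$ does not change $D_f$. Hence
$$D_f(C)\ge0\qquad\text{for all }f\in\mathcal P_n+\mathbb R.\tag{2}$$
Also, $C$ is a $\tau$-design if and only if $D_f(C)=0$ whenever $\deg f\le\tau$ [7, Theorem 5.5].

**Lemma 1.** *Let $B$ be a $\tau$-design with $N$ points. Let $t_1\le\dots\le t_{\tau+1}$ be nodes in $[-1,1)$ that include every element of $I(B)$, and put $P_k(t)=\prod_{i\le k}(t-t_i)$. Suppose that*
$$P_{\tau+1}\ge0\ \text{ on }[-1,1)\setminus T,\qquad P_1,\dots,P_\tau\in\mathcal P_n+\mathbb R.$$
*Then the conclusions of the theorem hold for $B$ and $T$.*

*Proof.* The derivatives $h',\dots,h^{(\tau)}$ are nonnegative and nondecreasing, so they extend continuously to $-1$. Newton's interpolation formula gives
$$h=\sum_{k=0}^{\tau}h_kP_k+R,\qquad h_k=\frac{h^{(k)}(\xi_k)}{k!},\qquad R(t)=\frac{h^{(\tau+1)}(\xi(t))}{(\tau+1)!}P_{\tau+1}(t).$$
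Here $\xi(t)\in(-1,1)$ and $\xi_k\in[t_1,t_{k+1}]$, with $\xi_k$ interior if $t_1<t_{k+1}$. Since $R$ vanishes on $I(B)$, $|C|=|B|$, and $D_{P_k}(B)=0$ for $k\le\tau$, we get
$$E_h(C)-E_h(B)=\sum_{k=1}^{\tau}h_kD_{P_k}(C)+E_R(C).\tag{3}$$
Every term on the right is nonnegative. This proves the inequality.

Now suppose that $h^{(\tau+1)}>0$ on $(-1,1)$ and that equality holds. Then $h',\dots,h^{(\tau)}$ are also positive on $(-1,1)$, and every term in (3) vanishes. Since $E_R(C)=0$, all elements of $I(C)$ are nodes.

For a node $\alpha$, let $\Delta(\alpha)$ be the number of ordered pairs in $C$ with inner product $\alpha$, minus the same number for $B$. Suppose that $\Delta\ne0$, and take the largest $\alpha$ with $\Delta(\alpha)\ne0$. The values of $\Delta$ sum to zero, so $\alpha>t_1$. Thus $t_k<\alpha=t_{k+1}$ for some $1\le k\le\tau$. As $P_k$ vanishes at all nodes below $\alpha$,
$$h_kD_{P_k}(C)=h_k\Delta(\alpha)P_k(\alpha)\ne0,$$
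a contradiction. So $\Delta=0$. Therefore $I(C)=I(B)$ and $D_f(C)=D_f(B)$ for every $f$, which makes $C$ a $\tau$-design.

Conversely, let $x$ be a point of any $N$-point $\tau$-design with inner-product set $I(B)$. Then
$$\sum_{\alpha\in I(B)}m_\alpha(x)f(\alpha)=N\bar f-f(1)\qquad(\deg f\le\tau).$$
Since $|I(B)|\le\tau+1$, these equations determine the numbers $m_\alpha(x)$. All such designs therefore have the same distance distribution at every point, and the same energy. ∎

## 3. Proof of the theorem

### Lifting to a parallel

**Lemma 2.** *If $f\in\mathcal P_m$, $n<m$ and $0\le\theta\le1$, then $f(\theta+(1-\theta)t)\in\mathcal P_n$.*

*Proof.* The map $x\mapsto(\sqrt{1-\theta}\,x,\sqrt\theta,0,\dots,0)$ sends $S^{n-1}$ into $S^{m-1}$ and changes each inner product $t$ to $\theta+(1-\theta)t$. ∎

We apply this classical observation to three Gegenbauer polynomials:
$$Q_3^{(25)}(s)=s\left(s^2-\tfrac19\right),\qquad Q_3^{(46)}(s)=s\left(s^2-\tfrac1{16}\right),\qquad Q_5^{(26)}(s)=s\left(s^2-\tfrac1{16}\right)\left(s^2-\tfrac14\right).$$
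These identities are immediate from the formulas in §2. The first and last reflect the fact that the 4600-point code and the Leech minimal vectors are tight designs [7, §5].

In the row $N=2816$ we have $z/3=t$. In the other five rows we have $z/4=\theta+(1-\theta)t$, with $\theta=0,0,\frac1{24},\frac1{16},\frac16$ respectively. Since $n\le23$, Lemma 2 shows that, as polynomials in $t$,
$$G:=z(z^2-1)\in\mathcal P_n\quad\text{in every row},\tag{4}$$
$$z(z^2-1)(z^2-4)\in\mathcal P_n\quad\text{if }N\ne2816.\tag{5}$$

### Part (a)

Take each endpoint of $T$ as a node once, and each other element of $I(B)$ twice. In every row this gives $\tau+1$ nodes. The polynomial $P_{\tau+1}$ is a square times one factor $(t-\alpha)(t-\alpha')$ for each gap $(\alpha,\alpha')$ in $T$. It is therefore nonnegative outside $T$. By Lemma 1, it suffices to show that $P_k\in\mathcal P_n$ for $k\le\tau$.

Put $K=(z+2)G$ if $-2$ is among the listed values of $z$, and $K=G$ otherwise. Put $F=(z-2)K$. Every factor $z-j$ with $j\le0$ has nonnegative coefficients in $t$, so it lies in $\mathcal P_n$. In particular $K\in\mathcal P_n$, by (4).

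Up to a positive constant, $P_k$ is a product of factors $z-j$. If one value $j$ occurs, then so do all smaller listed values. The largest listed value occurs at most once, because $t_{\tau+1}$ is omitted. Hence, after removing some factors $z-j$ with $j\le0$, we are left with one of five polynomials:

| factors of $P_k$ with $j>0$ | polynomial left |
|---|---|
| none | $1$ |
| $z-1$ | $G$ |
| $(z-1)(z-2)$ | $F$ |
| $(z-1)^2$ | $(z-1)K=F+K$ |
| $(z-1)^2(z-2)$ | $(z-1)F$ |

For $N=2816$ the largest value of $z$ is $1$. Only $1$ and $G$ occur, so (4) finishes the proof.

For $N=93150$, $4320$ and $48600$, the value $z=1$ is an endpoint of $T$, and hence a simple node. Only $1$, $G$ and $F=z(z^2-1)(z^2-4)$ occur, so (4) and (5) finish the proof.

The next lemma covers the two remaining codes.

**Lemma 3.** *For $N=47104$ and $N=11178$, both $F$ and $(z-1)F$ lie in $\mathcal P_{23}$.*

*Proof.* Let $(\lambda,a)=(15,3)$ and $(10,1)$ respectively, and put $u=\lambda t$. Then $z-1$ is a positive multiple of $u-a$. The polynomials $q_k=\lambda^kQ_k^{(23)}(u/\lambda)$ lie in $\mathcal P_{23}$. We have $q_0=1$, $q_1=u$, and
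$$\begin{aligned}
\lambda=15:&\quad q_2=u^2-\tfrac{225}{23},\quad q_3=u^3-27u,\quad q_4=u^4-50u^2+225,\quad q_5=u^5-\tfrac{2250}{29}u^3+\tfrac{28125}{29}u;\\
\lambda=10:&\quad q_2=u^2-\tfrac{100}{23},\quad q_3=u^3-12u,\quad q_4=u^4-\tfrac{200}9u^2+\tfrac{400}9.
\end{aligned}$$
Up to a positive factor, $F$ is respectively
$$\begin{aligned}
(u+9)(u+5)(u+1)(u-3)(u-7)&=u^5+5u^4-70u^3-230u^2+789u+945\\
&=q_5+5q_4+\tfrac{220}{29}q_3+20q_2+24q_1+\tfrac{360}{23},\\[4pt]
(u+5)(u+2)(u-1)(u-4)&=u^4+2u^3-21u^2-22u+40\\
&=q_4+2q_3+\tfrac{11}9q_2+2q_1+\tfrac{20}{23}.
\end{aligned}$$
Thus $F\in\mathcal P_{23}$.

Write either expansion as $\sum_{k=0}^dc_kq_k$, with $c_k=0$ outside this range. By (1), the coefficient of $q_k$ in its product with $u-a$ is
$$c_{k-1}-ac_k+\lambda^2b_{k+1}c_{k+1}.$$
This is positive for $k=d+1$, and also for $k=d$, since $c_d=1$ and $c_{d-1}>a$. For $k<d$, the last term is at least $ac_k$. Indeed, in both cases $\lambda^2\ge75a$, and:

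- for $k=0$, we have $b_1=\frac1{23}$ and $c_1\ge c_0$;
- for $1\le k<d$, we have $c_{k+1}\ge c_k/5$, and $b_2,\dots,b_5=\frac{44}{575},\frac{23}{225},\frac{32}{261},\frac{125}{899}$ all exceed $\frac1{15}$.

All the coefficients are therefore nonnegative. ∎

### Parts (b) and (c)

The cone $\mathcal P_n+\mathbb R$ contains every monic linear polynomial, and every monic quadratic whose roots have nonpositive sum.

For (c), take the nodes $\alpha,\beta,\beta$. Then $P_3\ge0$ on $[\alpha,1)$ and $P_1,P_2\in\mathcal P_n+\mathbb R$, so Lemma 1 applies.

For (b), take the nodes $\alpha,\beta,\gamma,\gamma$ if $T=(\alpha,\beta)$, and $\alpha,\alpha,\beta,\gamma$ if $T=(\beta,\gamma)$. Then $P_4\ge0$ outside $T$. The hypotheses give $2\alpha\le\alpha+\beta\le0$, which handles $P_1$ and $P_2$. The polynomial $P_3$ is either
$$H:=(t-\alpha)(t-\beta)(t-\gamma)=Q_3-(\alpha+\beta+\gamma)t^2+\left(\alpha\beta+\beta\gamma+\gamma\alpha+\tfrac3{n+2}\right)t-\alpha\beta\gamma$$
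or $H+(\gamma-\alpha)(t-\alpha)(t-\beta)$. Both lie in $\mathcal P_n+\mathbb R$, so Lemma 1 applies.

This completes the proof of the theorem. ∎

## 4. The cardinality results

Let $B$ be a $\tau$-design with $N$ points. Let $f$ vanish on $I(B)$, with $\deg f\le\tau$ and $f(1)>0$. Then $D_f(B)=0$ gives $\bar f=f(1)/N$. Consequently, for every code $C$,
$$D_f(C)=E_f(C)+|C|\,f(1)\left(1-\frac{|C|}N\right).\tag{6}$$

**Corollary 1** (minimal designs). *Let $T$ be a union of gaps of $B$ with no common endpoints. Put $f=\prod_{\alpha\in I(B)}(t-\alpha)^{e_\alpha}$, where $e_\alpha=1$ if $\alpha$ is $-1$ or an endpoint of $T$, and $e_\alpha=2$ otherwise. If $\deg f\le\tau$, then every $T$-avoiding $(\deg f)$-design has at least $N$ points.*

*Proof.* For such a design, $D_f(C)=0$ and $E_f(C)\ge0$. Apply (6). ∎

This gives all the theorems of [1, §6]. The relevant degrees are $7,7,6,5,4,4$ for $N=93150$, $4320$, $47104$, $2816$, $11178$, $2025$ respectively.

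**Corollary 2** (maximal codes). *In any case of the theorem, suppose that the last two nodes chosen in §3 both equal $s$. (In part (a), this says that $s=\max I(B)$ is not an endpoint of $T$.) Then every code with inner products in $[-1,s]\setminus T$ has at most $N$ points.*

*Proof.* The polynomial $f=P_\tau=P_{\tau+1}/(t-s)$ vanishes on $I(B)$ and is nonpositive on $[-1,s]\setminus T$. By §3 it lies in $\mathcal P_n+\mathbb R$. Hence $E_f(C)\le0\le D_f(C)$, and (6) applies. ∎

This gives all the theorems of [1, §5] except Theorem 5.4. That result is the bound $48600$ for $n=23$, $s=\frac{11}{23}$ and $T=(-\frac{13}{23},-\frac7{23})\cup(\frac5{23},\frac6{23})$. It has no energy counterpart in [1], and I do not simplify it. For completeness, the certificate from [1], in the notation of Lemma 3 with $\lambda=23$, is
$$\begin{aligned}
f&=(u+13)(u+7)(u+1)^2(u-5)(u-6)(u-11)\\
&=q_7+\tfrac{1492}{11}q_5+290q_4+\tfrac{3900096}{899}q_3+\tfrac{171280}9q_2+\tfrac{125781728}{6525}q_1+\tfrac{235008}5.
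\end{aligned}$$
Its value at $t=1$ is $48600$ times its mean $\bar f=\frac{235008}5$. So (6) holds with $N=48600$, and the same sign argument gives the bound.
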